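\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\e}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{definition}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Fractional layers on hyperbolic space:\\ a short proof of existence, uniqueness and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez, S\'aez and Sire proved that the equation
$$(-\Delta_{\HH^n})^\gamma w=f(w)\quad\text{in }\HH^n,$$
with $\gamma\in(0,1)$ and a double well nonlinearity, has a unique layer solution across a given totally geodesic hyperplane. We give a short and elementary proof. The layer is obtained by a single minimization, as a perturbation of an explicit harmonic function, and its limits at infinity are built into the function space. One comparison lemma then yields uniqueness, monotonicity and symmetry. No exhaustion by bounded domains and no regularity theory for degenerate equations is used.
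\end{abstract}

\section{Introduction and statement of the results}

Let $n\ge2$ and $\gamma\in(0,1)$. This note is about the transitions between $-1$ and $1$ for
\begin{equation}\label{nonlocal}
(-\Delta_{\HH^n})^\gamma w=f(w)\quad\text{in }\HH^n .
\end{equation}
The extension of Caffarelli and Silvestre \cite{CaS}, carried over to $\HH^n$ in \cite{BGS}, turns \eqref{nonlocal} into a local problem. With $a=1-2\gamma$, and with a positive constant absorbed into $f$, it reads
\begin{equation}\label{ext}
\begin{cases}
\calL u:=\partial_{yy}u+\frac ay\partial_yu+\Delta_{\HH^n}u=0&\text{in }\HH^n\times\R_+,\\
-y^a\partial_yu|_{y=0}=f(u)&\text{on }\HH^n .
\end{cases}
\end{equation}
We only work with \eqref{ext}. Throughout, $f=-F'$, where
\begin{equation}\label{hyp}
F\in C^\infty(\R),\qquad F\ge0,\qquad F(\pm1)=0,\qquad F''\ge0\ \text{ near }\pm1 .
\end{equation}

The layer solution of \eqref{ext} was constructed by Gonz\'alez, S\'aez and Sire \cite{GSS}, who assume in addition that $F>0$ away from $\pm1$ and $F''(\pm1)>0$. Their proof builds on the Euclidean theory of Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CS1,CS2}; see \cite{PSV} for another Euclidean construction. It also uses the work of Birindelli and Mazzeo \cite{BM} on the case $\gamma=1$ in $\HH^n$. That local case was studied further in \cite{PP,MS}, and recently on warped surfaces in \cite{OJ}.

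Fix a totally geodesic hyperplane $\Pi\subset\HH^n$. Write $t$ for the signed distance to $\Pi$, and $S_\pm\subset\partial_\infty\HH^n$ for the open hemispheres on the sides $\pm t>0$. On functions of $(t,y)$ the operator $\calL$ acts as
$$H_a=\partial_{yy}+\frac ay\partial_y+\partial_{tt}+(n-1)\tanh t\,\partial_t .$$

\begin{definition}
A solution of \eqref{ext} is a bounded continuous function $u$ on $\HH^n\times[0,\infty)$ which is $C^2$ with $\calL u=0$ for $y>0$, and satisfies $-y^a\partial_yu(x,y)\to f(u(x,0))$ as $y\to0$, for every $x$. We say that a solution \emph{connects the wells} if
\begin{itemize}
\item[i.] $|u(x,0)|\le1$ for all $x\in\HH^n$;
\item[ii.] $u(x,0)\to\pm1$ as $x\to P$, for every $P\in S_\pm$.
\end{itemize}
Functions of $(t,y)$ are regarded as functions on $\HH^n\times[0,\infty)$.
\end{definition}

Boundedness and condition i.\ are left implicit in the statements of \cite{GSS}, whose uniqueness and symmetry arguments are carried out for $|u|<1$; see \cite[Section 5.3]{GSS}. The main result is the following version of \cite[Theorem 1.2]{GSS}.

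\begin{teo}\label{main}
Assume \eqref{hyp}. The problem
\begin{equation}\label{1d}
\begin{cases}
H_au=0&\text{in }\R\times\R_+,\\
-y^a\partial_yu|_{y=0}=f(u)&\text{on }\R
\end{cases}
\end{equation}
has exactly one solution such that
\begin{equation}\label{layer}
\partial_tu(t,0)>0\ \text{ for all }t\in\R,\qquad \lim_{t\to\pm\infty}u(t,0)=\pm1 .
\end{equation}
\end{teo}

In \cite{GSS} uniqueness is stated up to a normalization such as $u(0,0)=0$. As in the local case (see \cite[Section 2]{MS}), none is needed. The equality $u(0,0)=0$ is automatic when $F$ is even, and it cannot be imposed in general. The same proof gives the symmetry result \cite[Theorem 1.3]{GSS}.

\begin{teo}\label{sym}
Assume \eqref{hyp}. Every solution of \eqref{ext} that connects the wells is equal to the solution of Theorem \ref{main}. In particular, it is a function of $(t,y)$, it satisfies $\partial_tu>0$ for all $y\ge0$, and the solutions attached to different hyperplanes differ by an isometry of $\HH^n$.
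\end{teo}

The construction in \cite{GSS} starts from minimizers on the rectangles $(-T,T)\times(0,T^{1/8})$. It estimates their energy and the size of their level sets, and derives their monotonicity from stability. An integral identity keeps the interface from escaping as $T\to\infty$, and a further energy comparison identifies the limits at infinity. These steps rest on the regularity theory for $A_2$ weights \cite{FKS,CS1}.

We avoid all of them by using two features of $\HH^n$ that $\R^n$ lacks. First, for $f=0$ there already is a layer, namely a bounded harmonic function $h(t)$. Second, the Laplacian has a spectral gap \cite{McK}. As a result the energy of $v=u-h$ is coercive on a Hilbert space of functions that decay as $t\to\pm\infty$, and the direct method applies on the whole half-plane. Since the weight $y^a$ does not depend on $t$, difference quotients give all the regularity we need. Finally, we compare two arbitrary solutions on $\HH^n$, so symmetry is a special case of uniqueness and needs no separate geometric argument.

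The individual devices are known. Subtracting a reference profile is customary for heteroclinics; see for instance the renormalized energy in \cite{CMY}. The point here is that a harmonic profile leaves a nonnegative coercive functional. Difference quotients are used as by Nirenberg \cite{Nir}. Lemma \ref{mp} is a version of the maximum principle and Hopf lemma of \cite{CS1}. Lemma \ref{comp} is the sliding method \cite{BN,BHM} with dilations in place of translations, an idea taken from \cite{BM,GSS}. The equation for $\partial_tu$ in Corollary \ref{mono} appears for $\gamma=1$ in \cite{MS}. We prove everything we use, apart from textbook facts on Sobolev spaces and the classical strong maximum principle.

Section 2 contains a trace lemma and a maximum principle. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sym} in Section 4. Section 5, which is not needed for either proof, discusses the value $u(0,0)$. The results of \cite{GSS} on the limit $\gamma\to1$ and on multilayers are not treated.

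\section{Preliminary results}

\subsection{The model}

We use the half-space model $\HH^n=\{x\in\R^n:x_n>0\}$, in which the dilations $x\mapsto Rx$ are isometries. We place $\Pi=\{|x|=1\}$, so that
$$\sinh t=\frac{|x|^2-1}{2x_n},\qquad S_-=\{|P|<1\},\qquad S_+=\{|P|>1\}\cup\{\infty\}.$$
Then $t\to\pm\infty$ as $x$ tends to a point of $S_\pm$, and $t=\log x_n$ on the vertical axis. Set
$$m(t)=\cosh^{n-1}t,\qquad b=\frac{m'}m=(n-1)\tanh t,\qquad h(t)=c_n\int_0^t\frac{ds}{m(s)},$$
with $c_n$ chosen so that $h(\pm\infty)=\pm1$. We have $H_ah=0$ and $0<1-|h|\le C/m$, and $h'\in H^k(\R)$ for every $k$. Since $F$ and $f$ vanish at $\pm1$,
\begin{equation}\label{Fh}
\int_\R\big(F(h)+f(h)^2\big)\,m\,dt\le C\int_\R\frac{dt}m<\infty .
\end{equation}

Fix $\delta\in(0,1)$ such that $f$ is nonincreasing on $[-1-\delta,-1+\delta]$ and on $[1-\delta,1+\delta]$. Both theorems only involve $f$ on $[-1,1]$. We may therefore multiply $f$ by a nonnegative cutoff which equals $1$ on $[-1,1]$ and is supported in $[-1-\delta,1+\delta]$, and redefine $F(s)=-\int_1^sf$. From now on,
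\begin{equation}\label{cut}
f\in C_c^\infty(\R),\qquad sf(s)\le0\ \text{ for }|s|\ge1,\qquad F\ge0 .
\end{equation}

\subsection{Traces}

Double integrals are taken over $\R\times\R_+$ with respect to $dt\,dy$, and $\nabla=(\partial_t,\partial_y)$. The symbols $L^2$ and $H^k$ denote the unweighted spaces on $\R$. Let $\|z\|_a^2=\iint y^a|z|^2$, and let $W$ be the Hilbert space of those $z\in H^1_{\rm loc}(\R\times\R_+)$ with $\|z\|_a^2+\|\nabla z\|_a^2<\infty$.

\begin{lemma}\label{trace}
For $z\in W$, the map $y\mapsto z(\cdot,y)\in L^2$ is continuous and extends continuously to $y=0$. Its value $z^0$ at $y=0$ satisfies:
\begin{itemize}
\item[i.] $\|z(\cdot,y)-z^0\|_{L^2}\le Cy^\gamma\|\nabla z\|_a$;
\item[ii.] $\|z^0\|_{L^2}^2\le\e\|\nabla z\|_a^2+C_\e\|z\|_a^2$ for every $\e>0$;
\item[iii.] if $z_j\rightharpoonup z$ weakly in $W$, then $z_j^0\to z^0$ in $L^2_{\rm loc}$.
\end{itemize}
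\end{lemma}

\begin{proof}
Since $1-a=2\gamma$, the Cauchy--Schwarz inequality gives, for $0<y_1<y_2$,
$$\|z(\cdot,y_2)-z(\cdot,y_1)\|_{L^2}^2\le\frac{y_2^{2\gamma}-y_1^{2\gamma}}{2\gamma}\,\|\partial_yz\|_a^2 .$$
This proves the continuity and i. Averaging over $y\in(\eta,2\eta)$ we get, for any interval $I$,
$$\int_I(z^0)^2\,dt\le C\eta^{2\gamma}\|\nabla z\|_a^2+\frac2\eta\int_\eta^{2\eta}\!\!\int_Iz^2\,dt\,dy .$$
Taking $I=\R$ gives ii. For iii., apply this to $z_j-z$ with $I$ bounded. The last term tends to $0$ by Rellich's theorem on $I\times(\eta,2\eta)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Maximum principle}

By the classical strong maximum principle \cite[Theorem 3.5]{GT}, a $C^2$ function with $\calL U\le0$ that attains its minimum over a connected open subset of $\{y>0\}$ is constant there. Two barriers carry this to the boundary.

\begin{lemma}\label{mp}
Let $U\not\equiv0$ be continuous on $\HH^n\times[0,\infty)$ and $C^2$ for $y>0$, with
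$$\calL U\le0,\qquad U(\cdot,0)\ge0,\qquad |U|\le C(1+y^\gamma).$$
Then $U>0$ for $y>0$. If $U(x_0,0)=0$ and $\ell=\lim_{y\to0}y^a\partial_yU(x_0,y)$ exists, then $\ell>0$.
\end{lemma}

\begin{proof}
Let $r$ be the distance to a point $x_0\in\HH^n$, and put $\phi=\log\cosh r$ and $B=\frac n{2(1+a)}$. Then
$$\Delta_{\HH^n}\phi=\sech^2r+n-1\le n,\qquad \calL(By^2)=n,\qquad \calL(y^{2\gamma})=0 .$$
Given $\e>0$, we have $U+\e y^{2\gamma}\ge0$ on $\{y=Y\}$ for all large $Y$. For $\eta>0$, the function
$$U+\e y^{2\gamma}+\eta\big(\phi+B(Y^2-y^2)\big)$$
is a supersolution in $\{0<y<Y\}$. It is nonnegative on both faces and tends to $+\infty$ as $r\to\infty$, so it is nonnegative. Letting $\eta\to0$, $Y\to\infty$ and $\e\to0$, in this order, gives $U\ge0$. Hence $U>0$ for $y>0$.

On the compact cylinder $\{\phi\le1+B\}\times[0,1]$ consider $\psi=y^{2\gamma}(1-\phi)+By^2$. It satisfies $\calL\psi=n-y^{2\gamma}\Delta_{\HH^n}\phi\ge0$, and $\psi\le0$ on the bottom and on the side. Since $U>0$ on the top, $U\ge c\psi$ on the boundary for some $c>0$, and therefore in the whole cylinder. Thus $U(x_0,y)\ge cy^{2\gamma}$ for $y\le1$. If $U(x_0,0)=0$, l'H\^opital's rule gives $\ell=2\gamma\lim_{y\to0}y^{-2\gamma}U(x_0,y)>0$.
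\end{proof}

\section{The one-dimensional solution}

\subsection{Existence}

We look for $u=h+v$, with $v$ in the space $X=\{v:\sqrt m\,v\in W\}\subset W$. Define
$$J(v)=\frac12\iint|\nabla v|^2\,m\,y^a+\int_\R F(h+v^0)\,m\,dt .$$
Formally, this is the energy of $u$ minus the infinite Dirichlet energy of $h$. There is no cross term because $mh'$ is constant.

\begin{prop}\label{min}
The functional $J$ has a minimizer $v\in X$. With $w=h+v^0$, we have $f(w)\in L^2$ and
\begin{equation}\label{weak}
\iint y^a\,\nabla v\cdot\nabla\xi=\iint y^a\,b\,\partial_tv\,\xi+\int_\R f(w)\,\xi^0\,dt\qquad\text{for all }\xi\in W .
\end{equation}
\end{prop}

\begin{proof}
For $v\in X$ put $z=\sqrt m\,v$, so that $\sqrt m\,\partial_tv=\partial_tz-\frac b2z$. Squaring and integrating by parts in $t$, we obtain
\begin{equation}\label{gap}
\iint|\nabla v|^2\,m\,y^a=\iint\big(|\nabla z|^2+Vz^2\big)\,y^a,
\end{equation}
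where
$$V=\frac{b'}2+\frac{b^2}4=\frac{n-1}2\sech^2t+\frac{(n-1)^2}4\tanh^2t$$
is bounded and at least $\frac14$. So \eqref{gap} is the square of an equivalent norm of $z$ in $W$.

Since $F\ge0$, and $J(0)<\infty$ by \eqref{Fh}, any minimizing sequence has a subsequence for which $z_j$ converges weakly in $W$. By Lemma \ref{trace} we may assume that the traces converge almost everywhere. Weak lower semicontinuity of the norm and Fatou's lemma show that the limit gives a minimizer $v$.

We have $|f(w)|\le|f(h)|+C|v^0|$, so $\sqrt m\,f(w)\in L^2$. As $F''$ is bounded, $J$ can be differentiated at $v$ in every direction of $X$. The direction $\xi/m$ gives \eqref{weak}.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{reg}
The function $u=h+v$ is a solution of \eqref{1d} that connects the wells. Its derivative $\partial_tu$ is continuous for $y\ge0$, is $C^2$ for $y>0$, and satisfies
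\begin{equation}\label{ut}
|\partial_tu|\le C(1+y^\gamma),\qquad -\lim_{y\to0}y^a\partial_y\partial_tu=f'(w)\,w' .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $\partial_t^kv\in W$ for every $k$.} The chain and product rules, together with $H^1\subset L^\infty$, give two facts for $k\ge1$. If $G\in C_c^\infty(\R)$ and $p'$ stays bounded in $H^{k-1}$, then so does $(G\circ p)'$. Also,
$$\|c\,\varphi\|_{H^k}\le C\big(\|c\|_{L^\infty}+\|c'\|_{H^{k-1}}\big)\|\varphi\|_{H^k}.$$

Assume that $v,\dots,\partial_t^kv\in W$ for some $k\ge0$, and let $q=\partial_t^kv$. The trace commutes with $\partial_t$, so $v^0\in H^k$, and hence $f(w)\in H^k$. Let $D_\tau$ be the difference quotient in $t$ with step $\tau$. The constants below do not depend on $\tau$. We have
$$D_\tau f(w)=c_\tau D_\tau w,\qquad c_\tau=\int_0^1f'\big((1-\theta)w+\theta w(\cdot+\tau)\big)\,d\theta .$$
Here $c_\tau$ is bounded in $L^\infty$ and, if $k\ge1$, $c_\tau'$ is bounded in $H^{k-1}$. Since $h',v^0\in H^k$, it follows that
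\begin{equation}\label{Df}
\|D_\tau f(w)\|_{H^k}\le C\|D_\tau w\|_{H^k}\le C\big(1+\|D_\tau q^0\|_{L^2}\big).
\end{equation}
Next replace $\xi$ by $(-\partial_t)^k\xi$ in \eqref{weak}, with $\xi$ mollified in $t$. Integrating by parts and removing the mollification, we find
$$\iint y^a\,\nabla q\cdot\nabla\xi=\iint y^a\,\partial_t^k(b\,\partial_tv)\,\xi+\int_\R\partial_t^k\big(f(w)\big)\,\xi^0\,dt\qquad\text{for all }\xi\in W,$$
where $\|\partial_t^k(b\,\partial_tv)\|_a<\infty$ by assumption. Choose $\xi=-D_{-\tau}D_\tau q$, for which $\|\xi\|_a\le\|\nabla D_\tau q\|_a$. By \eqref{Df},
$$\|\nabla D_\tau q\|_a^2\le C\|\nabla D_\tau q\|_a+C\big(1+\|D_\tau q^0\|_{L^2}^2\big).$$
Since $\|D_\tau q\|_a\le\|\partial_tq\|_a$, Lemma \ref{trace}.ii allows us to absorb the trace term. Hence $D_\tau q$ is bounded in $W$, and $\partial_tq\in W$.

\medskip
\noindent\emph{Step 2: the equation holds pointwise.} By Step 1 and Lemma \ref{trace}, the map $y\mapsto v(\cdot,y)$ is continuous from $[0,\infty)$ to each $H^k$, with norm $O(1+y^\gamma)$. Therefore every $\partial_t^kv$ is continuous for $y\ge0$ and is $O(1+y^\gamma)$ uniformly in $t$. Moreover $v^0\in H^1$ vanishes at infinity, so $w(\pm\infty)=\pm1$.

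Testing \eqref{weak} with $\xi=\varphi(t)\int_y^\infty\chi$, where $\varphi\in C_c^\infty(\R)$ and $\chi\in C_c^\infty(0,\infty)$, gives
$$-y^a\partial_yv(t,y)=f(w(t))+\int_0^ys^a\,(\partial_{tt}v+b\,\partial_tv)(t,s)\,ds .$$
The right-hand side and all its $t$-derivatives are continuous for $y\ge0$ and $C^1$ for $y>0$. So $v$ and $\partial_tv$ are $C^2$ for $y>0$. Differentiating in $y$ gives $H_au=H_av=0$, and letting $y\to0$ gives the boundary condition. Differentiating in $t$ and then letting $y\to0$ gives the limit in \eqref{ut}.

\medskip
\noindent\emph{Step 3: $|u|\le1$.} If $M=\sup w>1$, the supremum is attained. Lemma \ref{mp} for $M-u$ then gives $f(M)>0$, against \eqref{cut}. In the same way $w\ge-1$. Lemma \ref{mp} for $1\pm u$ now shows that $|u|\le1$.
\end{proof}

\subsection{Uniqueness}

The solutions in the next lemma are not assumed to be monotone or one-dimensional.

\begin{lemma}\label{comp}
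If $u_1$ and $u_2$ are solutions of \eqref{ext} that connect the wells, then
$$u_1(x,y)\le u_2(Rx,y)\qquad\text{for all }R\ge1 .$$
In particular, $u_1=u_2$.
\end{lemma}

\begin{proof}
Let $w_i=u_i(\cdot,0)$ and, for $R>1$, let $d_R(x)=w_2(Rx)-w_1(x)$. This function is not constant, since it tends to $0$ at the origin and to $2$ at the boundary points with $1/R<|P|<1$. If it has a global minimum, we may apply Lemma \ref{mp} to $u_2(Rx,y)-u_1(x,y)-\min d_R$. This gives
\begin{equation}\label{star}
f(w_1(x))>f(w_2(Rx))\qquad\text{at every global minimum point $x$ of }d_R .
\end{equation}
Fix $R_0>1$ and define
$$Z=\big\{(x,R):\ R\ge R_0,\ \ d_R(x)\le0,\ \ w_1(x)\ge-1+\delta,\ \ w_2(Rx)\le1-\delta\big\}.$$

\noindent\emph{Claim 1: if $R\ge R_0$ and $\inf d_R<0$, then $(x,R)\in Z$ for some $x$.}

Every $P\in\partial_\infty\HH^n$ satisfies $P\in S_-$ or $RP\in S_+$. As $|w_i|\le1$, in both cases $\liminf_{x\to P}d_R(x)\ge0$. So the infimum is attained at some $x$, where $w_2(Rx)<w_1(x)$. By \eqref{star}, these two values cannot lie in a common interval on which $f$ is nonincreasing. Hence the larger one exceeds $-1+\delta$ and the smaller one is below $1-\delta$.

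\medskip
\noindent\emph{Claim 2: $Z$ is compact.}

Since $w_1\to-1$ at $0$ and $w_2\to1$ at $\infty$, we have $|x|\ge1/C$ and $R|x|\le C$ on $Z$. Thus $Z$ is bounded in $\R^n\times\R$. A limit point $(P,R)$ with $P_n=0$ would have $P\notin S_-$ and $RP\notin S_+$, which is impossible for $R\ge R_0>1$. So $Z$ is closed as well.

\medskip
Suppose that $Z\ne\emptyset$, and take $(x_*,R_*)\in Z$ with $R_*$ maximal. By Claim 1, $d_R\ge0$ for all $R>R_*$, and hence $d_{R_*}\ge0$. Then $x_*$ is a global minimum point with $w_1(x_*)=w_2(R_*x_*)$, which contradicts \eqref{star}.

Therefore $Z=\emptyset$, and $d_{R_0}\ge0$ by Claim 1. Lemma \ref{mp} extends this inequality to $y>0$. As $R_0>1$ was arbitrary, the case $R=1$ follows by continuity. Exchanging $u_1$ and $u_2$ gives $u_1=u_2$.
\end{proof}

\begin{cor}\label{mono}
The solution of Proposition \ref{reg} satisfies $\partial_tu>0$ in $\R\times[0,\infty)$.
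\end{cor}

\begin{proof}
On the vertical axis, Lemma \ref{comp} with $u_1=u_2=u$ reads $u(t,y)\le u(t+\log R,y)$. Thus $U=\partial_tu\ge0$, and $U\not\equiv0$. Differentiating the equation gives $H_aU=-b'U\le0$, so $U>0$ for $y>0$ by Lemma \ref{mp}. If $U(t_0,0)=0$, then $y^a\partial_yU(t_0,y)\to0$ by \eqref{ut}, which the same lemma excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence follows from Proposition \ref{reg} and Corollary \ref{mono}. Any solution satisfying \eqref{layer} connects the wells, so Lemma \ref{comp} gives uniqueness.
\end{proof}

\section{Two-dimensional symmetry}

\begin{proof}[Proof of Theorem \ref{sym}]
By Lemma \ref{comp}, a solution that connects the wells coincides with the function $u(t,y)$ of Proposition \ref{reg}. Its monotonicity is Corollary \ref{mono}. The last assertion holds because any two totally geodesic hyperplanes, each with a chosen side, are related by an isometry.
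\end{proof}

\section{The normalization}

If $F$ is even, then $-u(-t,y)$ also satisfies \eqref{1d} and \eqref{layer}. By uniqueness $u$ is odd in $t$, and $u(0,0)=0$. For general $F$, let $t_0$ be the zero of $u(\cdot,0)$. Composing $u$ with the dilation $x\mapsto e^{t_0}x$ gives a layer that vanishes at $x=(0,\dots,0,1)$, $y=0$. This is the normalization by stretching of \cite{GSS}. It changes the hyperplane unless $t_0=0$, and the following example shows that $t_0\neq0$ does occur under the hypotheses of \cite{GSS}.

Take $n=3$ and $\gamma=1/2$, so that $a=0$, $h=\tanh t$ and $V=1$. Let $u_\e=h+v_\e$ be the layer for the potential $\e F$. Then $z_\e=v_\e\cosh t\in H^1(\R\times\R_+)$ solves
$$\Delta z_\e=z_\e,\qquad -\partial_yz_\e|_{y=0}=\e g_\e,\qquad g_\e=f(u_\e(t,0))\cosh t .$$
The Fourier transform in $t$ gives $z_\e^0=\e(1-\partial_{tt})^{-1/2}g_\e=\frac\e\pi K_0(|\cdot|)*g_\e$, where the modified Bessel function $K_0(|\cdot|)$ belongs to $L^2$. From $J(v_\e)\le J(0)=O(\e)$ we get $z_\e^0\to0$ in $L^2$, and so $g_\e\to f(\tanh t)\cosh t$ in $L^2$. Consequently
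$$\lim_{\e\to0}\frac{u_\e(0,0)}\e=-\int_{-1}^1\kappa(s)F'(s)\,ds,\qquad \kappa(\tanh t)=\frac1\pi K_0(|t|)\cosh^3t .$$
Since $\kappa$ is not constant, there is $G\in C_c^\infty(-1,1)$ with $\int\kappa\,G'\ne0$. For small $\sigma\ne0$, the potential $F=\frac14(1-s^2)^2+\sigma G$ satisfies the hypotheses of \cite{GSS}. As $\kappa$ is even, the limit above equals $-\sigma\int\kappa\,G'$. Hence $u_\e(0,0)\ne0$ for small $\e>0$.

\end{document}
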